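# How many atoms does a power-law Bayesian nonparametric model need?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sparse edge-exchangeable networks, power-law feature models and Pitman–Yor mixtures are built from random measures with infinitely many atoms. With discount parameter $\alpha\in(0,1)$, known truncation guarantees need order $(N/\varepsilon)^{\alpha/(1-\alpha)}$ atoms to reproduce $N$ observations to total variation error $\varepsilon$. We determine, with sharp asymptotic constants, how many atoms the best finite prior needs. At fixed error the answer has order $(N\log N)^\alpha$, and the dependence on $1/\varepsilon$ is polylogarithmic. For the Pitman–Yor process, the optimal error with $K$ atoms is $\exp\{-(1+o(1))2^\alpha K/(\Gamma(1-\alpha)N^\alpha)\}$ when $N^\alpha\log N\ll K\le N^{\alpha+o(1)}$. An explicit prior based on Gauss–Laguerre quadrature attains the optimum and also approximates the posterior. The matching lower bound holds for every prior with $K$ atoms.

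## 1. Introduction

Simulation and inference with a discrete nonparametric prior often begin by replacing it with a prior that has $K$ atoms. The standard measure of error is the total variation distance between the two laws of $N$ observations. We ask how large $K$ must be.

**Previous results.** For sparse beta–Bernoulli and gamma–Poisson networks, Li and Campbell [1] bound the error of series truncation by $O(NK^{-(1-\alpha)/\alpha})$. Their guarantee therefore requires
$$K\asymp (N/\varepsilon)^{\alpha/(1-\alpha)},$$
although only about $N^\alpha$ vertices are observed.

The same polynomial barrier appears for Pitman–Yor mixtures and power-law feature models [2, 3]. Other series representations [4] and random stopping rules [5] do not change the exponent. Approximations with independent weights are known to converge [6, 7], but the error bounds in [7] concern $\alpha=0$ and a particular scheme. Exact augmentations such as [8] use a separate, unbounded level for each observation, so they do not give a $K$-atom prior.

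For $\alpha>0$, we know of no earlier guarantee that is better than polynomial in $K$. We also know of no lower bound for general $K$-atom priors beyond the probability of observing more than $K$ atoms.

**What is new.** We solve the optimization problem over all $K$-atom priors, for networks, hypergraphs, feature models and mixtures together. For the networks of [1] with $\alpha=0.8$, for example, the requirement falls from $(N/\varepsilon)^4$ atoms to $O(N^{0.8}\log^{1.6}(N/\varepsilon))$. We also prove that no truncation of these networks can achieve this dependence on $\varepsilon$.

The proof has three ingredients.

1. We replace the small atoms by a quadrature rule instead of deleting them.
2. A positivity lemma shows that, up to a tiny error, a network depends on its small atoms only through independent Poisson counts. This circumvents the lack of conjugacy emphasized in [1].
3. The orthogonal polynomial that defines the quadrature also gives a test that detects every prior with fewer atoms.

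**Ideas from elsewhere.** Matching moments of small jumps is used in numerical schemes for Lévy-driven equations [9]. The connection between quadrature and lower bounds on the number of species goes back to Harris [10]. The logarithmic gain and the duality between moment matching and polynomial estimators are familiar from estimating the unseen [11, 12]. Complex-analytic methods for that problem appear in [13]. The induction in Lemma 7 is modelled on proofs of the Lovász local lemma; see [14].

## 2. Setting and results

### Likelihoods

Fix $d\ge1$. Let $\Theta=\sum_i\theta_i\delta_{\psi_i}$ have summable positive weights and i.i.d. labels from a diffuse distribution. An *edge* is an ordered $d$-tuple of distinct atoms. Write $\sigma_j(\theta)$ for the $j$th elementary symmetric function, with $\sigma_0=1$. Edge $e$ has rate
$$p_e=Z(\theta)^{-1}\prod_{i\in e}\theta_i .$$
The data $X$ consist of $N$ conditionally independent rounds of one of three kinds, as in [1].

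- **(P)** $Z=1$, and each edge independently appears $\mathrm{Poisson}(p_e)$ times.
- **(B)** $Z=1$, all weights are at most 1, and each edge independently appears with probability $p_e$.
- **(C)** $Z=d!\,\sigma_d(\theta)$, and one edge is drawn from the probability vector $(p_e)$.

Edges are recorded by their labels, as in [2]. The position of an atom in a series representation is not observed. The case $d=2$ gives networks. For $d=1$, (P) and (B) are trait and feature models, and (C) is the species sampling model underlying mixtures.

### Priors

Fix $\alpha\in(0,1)$ and $c>0$, and put
$$\nu_*(dx)=\frac{c\alpha}{\Gamma(1-\alpha)}x^{-1-\alpha}\,dx,\qquad\text{so that}\qquad \int(1-e^{-tx})\,\nu_*(dx)=ct^\alpha .$$

**(I) Completely random measures.** The weights form a Poisson process with intensity $\nu=h\nu_*$. We assume $h(x)=1+O(x)$ as $x\to0$ and $\int(e^{sx}-1)\,\nu(dx)<\infty$ for some $s>0$. Any of the three likelihoods may be used. This covers the generalized gamma and stable beta processes, and hence both sparse examples in [1].

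**(II) The Pitman–Yor process** with parameters $\alpha$ and $\vartheta>-\alpha$, under likelihood (C). We use the following unnormalized version. Take $c=1$, $\xi\sim\mathrm{Gamma}(1+\vartheta/\alpha,1)$ and $\lambda=\xi^{1/\alpha}$. Given $\xi$, take a Poisson process with intensity $\nu=e^{-\lambda x}\nu_*$, and add one independent $\mathrm{Gamma}(1-\alpha,\text{rate }\lambda)$ weight.

To check this representation, multiply all weights by $\lambda$. By [15, Proposition 21], the Poisson weights then have a $\mathrm{Gamma}(\vartheta+\alpha,1)$ total, independent of their normalization, which is $\mathrm{PD}(\alpha,\vartheta+\alpha)$. The extra weight supplies the first $\mathrm{Beta}(1-\alpha,\vartheta+\alpha)$ stick.

### The main theorem

Let $\mathcal E_N(K)$ be the infimum of $d_{\rm TV}(X,X')$, where $X'$ is generated by the same likelihood from an **arbitrary** random measure with at most $K$ atoms. Let $K^*(N,\varepsilon)$ be the least $K$ with $\mathcal E_N(K)\le\varepsilon$. Define
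$$W=W(\theta)=\frac{d!\,\sigma_{d-1}(\theta)}{Z(\theta)},\qquad S=cW^\alpha .$$
A small atom of weight $x$ has degree about $NWx$, and about $SN^\alpha$ atoms are observed. For $d=1$, the variable $S$ equals $c$ in (P) and (B), and it is Pitman's $\alpha$-diversity in case (II). Set
$$\Psi_N(K)=\mathbb E\min\left\{1,\;N^{\alpha/2}\exp\left[-2\left(\frac{K}{\Gamma(1-\alpha)SN^\alpha}\right)^{1/\alpha}\right]\right\}.$$

**Theorem 1.** *In each of these models, for every $\eta\in(0,1)$ there are $\kappa>0$ and $N_0$ such that, for all $N\ge N_0$ and $K\ge d$,*
$$(1-\eta)\Psi_N((1+\eta)K)-e^{-N^\kappa}\ \le\ \mathcal E_N(K)\ \le\ (1+\eta)\Psi_N((1-\eta)K)+e^{-N^\kappa}.\tag{1}$$
*The prior of Section 4 attains the upper bound. The lower bound holds even for arbitrary random edge rates on at most $K$ vertices, which need not have product form.*

**Corollary 2.** *Let $N\to\infty$. In (b) and (c), assume $\varepsilon\le1/2$ and $\log(1/\varepsilon)=N^{o(1)}$.*

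*(a) If $K\sim x\,\Gamma(1-\alpha)\left(\frac\alpha4N\log N\right)^\alpha$ with $x>0$ and $\mathbb P(S=x)=0$, then $\mathcal E_N(K)\to\mathbb P(S>x)$.*

*(b) $K^*(N,\varepsilon)=O(N^\alpha\log^p(N/\varepsilon))$ for a constant $p$. In (P) and (B) one may take $p=\alpha d$.*

*(c) For $d=1$ in (P) and (B),*
$$K^*(N,\varepsilon)\sim c\,\Gamma(1-\alpha)\left(\frac N4\log\frac{N^\alpha}{\varepsilon^2}\right)^\alpha .$$

*(d) For $N$ samples from the Pitman–Yor process, if $N^\alpha\log N\ll K\le N^{\alpha+o(1)}$, then*
$$-\log\mathcal E_N(K)\sim\frac{2^\alpha}{\Gamma(1-\alpha)}\,\frac K{N^\alpha}.$$

Our construction splits the atoms into a finite *retained* set $\mathcal B$ and a remainder, the *dust*. Dust weights live on the scale $1/N$ or below, and only the dust is approximated.

**Theorem 3 (inference).** *Let $\varepsilon$ be the right side of (1). The joint laws of $(\mathcal B,X)$ under the true prior and our finite prior are within $\varepsilon$ in total variation. Moreover, an explicit redrawing of the dust turns the finite measure into a measure $\widehat\Theta$ whose joint law with the data is within $\varepsilon$ of the true law of $(\Theta,X)$.*

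*Consequently, the resulting posteriors for $\mathcal B$ and for all of $\Theta$ have total variation error at most $2\varepsilon$, on average over $X$.*

By data processing, the same holds when $X$ is latent and the observations are generated from it, as in a mixture or factor model.

**Proposition 4 (truncation is polynomially slow).** *In (P) and (B) there is $c_0>0$ such that, for all $N\ge1$ and $K\ge d$, every prior obtained by keeping at most $K$ atoms of $\Theta$ has error at least $c_0K^{-(1-\alpha)/\alpha}$.*

We do not treat $\alpha=0$ or the mixing time of posterior samplers. The posterior bound is an average over data drawn from the model, not a bound for every data set.

## 3. Preliminaries

Write $\theta_{(1)}\ge\theta_{(2)}\ge\cdots$ for the ranked weights. Since $j\sigma_j=\sum_{|I|=j-1}\prod_{i\in I}\theta_i\sum_{i\notin I}\theta_i$, we have
$$\sigma_{j-1}\le (d/\theta_{(d)})\,\sigma_j\qquad(1\le j\le d).\tag{2}$$

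**Lemma 5.** *There is a function $J\ge1$ of the weights, with $\mathbb P(J>y)\le Ce^{-y^a}$ for some $C,a>0$, such that $W\le J$, $d/\theta_{(d)}\le J$, and*
$$\big|\#\{i:\theta_i>x\}-\nu_*(x,\infty)\big|\le J(1+x^{-2\alpha/3})\qquad(x>0).\tag{3}$$

*Proof.* The total variation norm of $\nu-\nu_*$ is a finite constant in (I) and equals $\xi$ in (II). Apart from at most one extra atom, the count in (3) is $\Pi(\nu(x,\infty))$ for a unit-rate Poisson process $\Pi$. For integers $k\ge1$ and for $y\ge1$, Bernstein's inequality gives
$$\mathbb P(|\Pi(k)-k|>yk^{2/3})\le2e^{-yk^{1/3}/4}.$$
Hence $\sup_u|\Pi(u)-u|/(1+u^{2/3})$ has an exponential tail. It follows that the least $J_0\ge1$ satisfying (3) has a tail of the stated form.

Taking $x^{-\alpha}=CJ_0^3$ in (3), with $C$ large, gives $1/\theta_{(d)}\le C'J_0^{3/\alpha}$. In (C), inequality (2) gives $W\le d/\theta_{(d)}$. In (P) and (B), $W\le d(\sum_i\theta_i)^{d-1}$, and $\sum_i\theta_i$ has an exponential moment. Take $J=\max(J_0,W,d/\theta_{(d)})$. ∎

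Integrating (3) over $0<x<1/t$ gives
$$\sum_i\min(1,t\theta_i)\le CJ(1+t^\alpha).\tag{4}$$

**Conventions.** Fix $0<\eta\le1/20$. Put $\delta=\alpha(1-\alpha)\eta/25$, and choose $w_0\in(0,1]$ with $\mathbb P(W<w_0)\le\eta$. Positive constants $C,c_1$ depend only on the model and $\eta$, and may change from line to line.

A quantity is *negligible*, written $\mathrm{negl}$, if it is at most $e^{-N^\kappa}$ for some $\kappa>0$ and all large $N$, uniformly in the other variables. For example, $\mathbb P(J>N^\delta)$ is negligible.

Define $\ell$ and $\phi_\ell$ by
$$K=c\,\Gamma(1-\alpha)(N\ell)^\alpha,\qquad \phi_\ell(w)=\min\{1,N^{\alpha/2}e^{-2\ell/w}\}.$$
Then $\Psi_N(K)=\mathbb E\phi_\ell(W)$. It suffices to prove (1) with factors $1\pm O(\eta)$.

**Laguerre polynomials.** We use the following standard facts [16], where $(a)_k$ denotes the rising factorial. The functions $u_j(y)=e^{-y/2}L_j(y)$ are orthonormal on $(0,\infty)$. They satisfy $|u_j|\le1$ and $u_j'=-u_j/2-\sum_{i<j}u_i$. Also, for $|z|<1$,
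$$\sum_jL_j(y)z^j=\frac{e^{-yz/(1-z)}}{1-z}.\tag{5}$$
Put $m_n=n!/(1-\alpha)_n$. Gautschi's inequality gives
$$\Gamma(1-\alpha)n^\alpha\le m_n\le\Gamma(1-\alpha)(n+1)^\alpha.\tag{6}$$
The generalized Laguerre polynomial $L_n^{(-\alpha)}$, normalized to equal 1 at zero, is
$$P_n(y)=\sum_{k=0}^n\binom nk\frac{(-y)^k}{(1-\alpha)_k}=m_n\sum_{j=0}^n\frac{(-\alpha)_j}{j!}L_{n-j}(y).\tag{7}$$

Let $Y\sim\mathrm{Gamma}(1-\alpha,1)$. Its Gauss quadrature is a random variable $Y_n$ that takes the positive zeros $y_1,\dots,y_n$ of $P_n$ with probabilities $\pi_1,\dots,\pi_n$. It satisfies $\mathbb EY_n^k=\mathbb EY^k$ for $k<2n$. The quadrature remainder formula gives $\mathbb EY_n^k\le\mathbb EY^k$ for every integer $k\ge0$.

Apply the quadrature to the polynomial $(1-P_n(y))/y$, and use the identity $\sum_{k=0}^n\binom nk(-1)^k/(k+z)=n!/(z)_{n+1}$. This gives
$$\mathbb E\frac1{Y_n}=-\sum_{k=1}^n\binom nk\frac{(-1)^k}{k-\alpha}=\frac{m_n-1}\alpha.\tag{8}$$

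## 4. The finite prior

For $b>0$ and $n\ge1$, define
$$\rho_b=e^{-bx}\nu_*,\qquad \rho_{b,n}=c\alpha b^\alpha\sum_{j=1}^n\frac{\pi_j}{y_j}\,\delta_{y_j/b}.$$
Thus $x\rho_b(dx)$ and $x\rho_{b,n}(dx)$ are $c\alpha b^{\alpha-1}$ times the laws of $Y/b$ and $Y_n/b$.

**Construction.**

1. Draw the retained weights $\mathcal B$ from a Poisson process with intensity $(\nu-\rho_b)_+$. In case (II), first draw $\xi$, and include the extra weight in $\mathcal B$.
2. Independently draw the dust from a Poisson process with intensity $\rho_{b,n}$. Give all atoms i.i.d. labels.
3. If there are more than $K$ atoms, or the likelihood is undefined, use a fixed admissible configuration instead.

For the generalized gamma process, the weights in step 1 follow the exponentially tilted BFRY law of [6]. By (8), the number of Poisson points in steps 1 and 2 has mean at most
$$C+cb^\alpha+cb^\alpha(m_n-1)=C+cm_nb^\alpha.\tag{9}$$
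In case (II) this holds for every $\xi$, because $\nu\le\nu_*$.

Given dust weights $x=(x_i)$, their *$t$-counts* are the measure $\sum_i\gamma_i\delta_{\psi_i}$, where the $\gamma_i\sim\mathrm{Poisson}(tx_i)$ are independent.

**Lemma 6.** *For all $b,t>0$ and $n\ge1$, the laws of the $t$-counts under the intensities $\rho_b$ and $\rho_{b,n}$ have total variation distance at most*
$$64\,n\,(1+t/b)^2\sqrt{\frac{cb^\alpha}{1-\alpha}}\;\left(2\sqrt{1+b/t}-1\right)^{-2n}.$$

*Proof.* Put $R=\sqrt{1+b/t}$. The numbers of atoms with count $k=1,2,\dots$ are independent Poisson variables. Call their means $r_k$ and $r_k'$ in the two models. Direct integration gives
$$r_k=c\alpha(t+b)^\alpha\frac{(1-\alpha)_{k-1}}{k!}R^{-2k}\ge c\alpha(1-\alpha)b^\alpha k^{-2}R^{-2k}.\tag{10}$$
For complex $u$ with $|u|=R$, set $z=(t/b)(1-u)$. Then
$$\sum_{k\ge1}k(r_k-r_k')u^{k-1}=c\alpha tb^{\alpha-1}\left(\mathbb Ee^{-zY}-\mathbb Ee^{-zY_n}\right).\tag{11}$$

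Let $\beta=2-1/n$ and $\omega=z/(\beta+z)$. We have
$$\frac1\omega=1-\beta+\beta\,\frac{R^2-u}{1-u},\qquad\left|\frac{R^2-u}{1-u}\right|=R.$$
Therefore $|\omega|^{-1}\ge1+\beta(R-1)\ge\max\{R,\tfrac\beta2(2R-1)\}$.

By (5), $e^{-zy}=(1-\omega)\sum_j\omega^jL_j(\beta y)$. The terms with $j<2n$ have the same expectation at $Y$ and at $Y_n$. For the other terms, use $|L_j(\beta y)|\le e^{\beta y/2}$ and
$$\mathbb Ee^{\beta Y_n/2}\le\mathbb Ee^{\beta Y/2}=(2n)^{1-\alpha}\le2n .$$
Since $(\beta/2)^{-2n}\le4$ and $(R+1)/(R-1)\le4(1+t/b)$, we obtain
$$\left|\mathbb Ee^{-zY}-\mathbb Ee^{-zY_n}\right|\le4n\frac{1+|\omega|}{1-|\omega|}|\omega|^{2n}\le 64n(1+t/b)(2R-1)^{-2n}=:\epsilon_n .$$

Parseval's identity applied to (11), together with (10), now gives
$$\sum_k\frac{(r_k-r_k')^2}{r_k}\le\frac{c\alpha R^2t^2b^{\alpha-2}}{1-\alpha}\epsilon_n^2\le\frac{cb^\alpha}{1-\alpha}(1+t/b)^2\epsilon_n^2 .$$
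The Hellinger affinity of the two count processes is $\exp\{-\frac12\sum_k(\sqrt{r_k}-\sqrt{r_k'})^2\}$. So their squared total variation distance is at most the left side of the last display. ∎

## 5. Reducing a network to Poisson counts

Edges couple the weights, so Lemma 6 does not apply directly to a network. We show that the network can be generated from the counts without knowing the dust weights.

For power series, write $F\preceq G$ if each coefficient of $F$ is bounded in absolute value by the corresponding coefficient of $G$. Throughout this section, $D=\sum_ix_i$.

**Lemma 7 (positivity).** *Let $H=\sum_i\tau_ix_i+H_2$ be a real power series in finitely many variables. Suppose that $\tau_i\ge\tau>0$, that $H_2\preceq M\sum_{r\ge2}(\Lambda D)^r$, and that $\tau\le6M\Lambda$. Then all coefficients of $e^H$ of total degree at most $\tau^2/(24M\Lambda^2)$ are positive.*

*Proof.* Put $h_\gamma=\partial^\gamma e^H(0)$, so $h_0=1$, and let $\mathbf e_i$ be the $i$th unit multi-index. We prove $h_{\gamma+\mathbf e_i}\ge(\tau/2)h_\gamma>0$ by induction on $|\gamma|$ in the stated range. Leibniz's rule gives
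$$h_{\gamma+\mathbf e_i}=\tau_ih_\gamma+\sum_{0\ne\beta\le\gamma}\binom\gamma\beta\,\partial^{\beta+\mathbf e_i}H_2(0)\,h_{\gamma-\beta}.$$
When $|\beta|=r$, the derivative is at most $M\Lambda^{r+1}(r+1)!$ in absolute value, and induction gives $0<h_{\gamma-\beta}\le(2/\tau)^rh_\gamma$. Also $\sum_{|\beta|=r}\binom\gamma\beta=\binom{|\gamma|}r$.

Put $q=2\Lambda|\gamma|/\tau$, so that $q\le\tau/(12M\Lambda)\le1/2$. Then
$$\frac{h_{\gamma+\mathbf e_i}}{h_\gamma}\ge\tau-M\Lambda\sum_{r\ge1}(r+1)q^r\ge\tau-6M\Lambda q\ge\frac\tau2 .\qquad∎$$

Call a finite configuration $\mathcal B$ *good* if its $d$th largest weight is at least $dN^{-\delta}$ and $W(\mathcal B)\le2N^\delta$. For such $\mathcal B$, set
$$t=(1+2\eta)N\,(W(\mathcal B)\vee w_0).$$
Also put $D_0=N^{-(1-\alpha)/2}$.

**Lemma 8 (reduction).** *For each good $\mathcal B$ there is a Markov kernel $Q_{\mathcal B}$ with the following property. For any dust $x$ with $D\le D_0$, applying $Q_{\mathcal B}$ to its $t$-counts gives the law of $X$ given $\mathcal B\cup x$, up to negligible total variation error.*

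*Proof.* Put $\tilde p_e=\prod_{i\in e}\theta_i/Z(\mathcal B)$, where $\theta=\mathcal B\cup x$. In (P) and (B), let $M=N$.

In (C), let $M=(1+\eta)N$. It then suffices to generate independent $\mathrm{Poisson}(M\tilde p_e)$ edge counts. Their total has mean at least $M$, so it is at least $N$ except with negligible probability. In uniformly random order, the first $N$ of these edges are i.i.d. with the required law.

In all cases, therefore, we must generate an array $G$ of independent Poisson or Bernoulli variables. Suppose first that the dust is finite. Let $\sum'$ denote a sum over edges containing a dust atom, and let $G_e$ be the total count of $e$. The probability of $G$ has the form
$$P_G(x)=C_G\,x^{k(G)}e^{-U_G(x)},\qquad C_G\ge0,$$
where $x^{k(G)}$ is a monomial. In the Poisson case $U_G=M\sum'\tilde p_e$. In the Bernoulli case $U_G=-\sum'(N-G_e)\log(1-\tilde p_e)$.

*Positivity.* By (2),
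$$\sum\nolimits'\tilde p_e=\frac{d!}{Z(\mathcal B)}\sum_{r=1}^d\sigma_{d-r}(\mathcal B)\sigma_r(x)\preceq\sum_{r\ge1}(2N^\delta D)^r,\tag{12}$$
and the linear part of the left side is $W(\mathcal B)D$. With $\Lambda=4N^\delta$, it follows that
$$U_G\preceq M\sum_{j\ge1}\Big(\sum\nolimits'\tilde p_e\Big)^j\preceq M\sum_{r\ge1}(\Lambda D)^r .$$
The linear coefficients of $tD-U_G$ are at least $t-MW(\mathcal B)\ge\eta w_0N$. By Lemma 7, for every $G$, the coefficients of $e^{tD}P_G$ are nonnegative up to degree $m=\lfloor c_1N^{1-2\delta}\rfloor$.

*The kernel.* Define
$$q(G\mid\gamma)=\gamma!\,t^{-|\gamma|}\,[x^\gamma]\big(e^{tD}P_G(x)\big).\tag{13}$$
Let $\mathrm{poi}_x$ denote the law of $\gamma$ given $x$. Then, identically,
$$P_G(x)=\sum_\gamma q(G\mid\gamma)\,\mathrm{poi}_x(\gamma).\tag{14}$$

Let $|P_G|$ be $P_G$ with its coefficients replaced by their absolute values. For a single Bernoulli or Poisson variable of mean $p$, these series sum over the outcomes to at most $1+2p$ or $e^{2p}$ respectively. Hence
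$$\sum_G|P_G|\preceq\exp\Big(2M\sum\nolimits'\tilde p_e\Big).\tag{15}$$
We may therefore compare coefficients in $\sum_GP_G=1$, which gives $\sum_Gq(G\mid\gamma)=1$.

Thus $q(\cdot\mid\gamma)$ is a probability distribution when $|\gamma|\le m$. Use it as the kernel in that case, and return a fixed output otherwise. Formula (13) is invariant under relabelling, and it is unchanged when the variables with $\gamma_i=0$ are set to zero. So the kernel uses only $\mathcal B$ and the $t$-counts.

*The error.* Evaluate (15) at $2x$ and use (12). This gives
$$\sum_{|\gamma|>m}\sum_G|q(G\mid\gamma)|\,\mathrm{poi}_x(\gamma)\le2^{-m}\exp(CN^{1+\delta}D_0).$$
The right side is negligible because $3\delta<(1-\alpha)/2$. It also bounds $\mathrm{poi}_x(|\gamma|>m)$, since $\sum_G|q(G\mid\gamma)|\ge1$. By (14), the lemma follows for finite dust.

The bound does not depend on the number of atoms. For infinite dust, keep the first $j$ atoms and let $j\to\infty$. The laws of the array and of the counts both converge in total variation, so the bound persists. ∎

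## 6. The upper bound and Theorem 3

We prove the error bound
$$(1-\eta)^{-1}\,\mathbb E\phi_{(1-9\eta)\ell}(W)+\mathrm{negl}.\tag{16}$$
If $\ell\le1$, this exceeds 1 for large $N$. So assume $\ell>1$, and take
$$b=\eta w_0N,\qquad n=\lfloor(1-\eta)\ell N/b\rfloor-1 .$$
Then $nb\ge(1-3\eta)\ell N$. By (6) and (9), the expected number of atoms is at most $(1-\eta)^\alpha K+C$. Since $K\ge c_1N^\alpha$, the probability of more than $K$ atoms is negligible.

**Splitting the true prior.** Split its Poisson points into $\mathcal B$, with intensity $(\nu-\rho_b)_+$, and a remainder with intensity $\nu\wedge\rho_b$. Adding an independent Poisson process with intensity $(\rho_b-\nu)_+$ turns the remainder into dust with intensity $\rho_b$.

The added process is empty except with negligible probability. In (I), we have $h(x)\ge e^{-bx}$ on a fixed interval $(0,x_0]$ for large $b$, so the added intensity has mass at most $Ce^{-bx_0}$. In (II), it vanishes unless $\lambda>b$.

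Under either dust intensity, $\mathbb Ee^{bD/2}\le e^{cb^\alpha}$. For $\rho_b$ this is a direct calculation, and the moments of $\rho_{b,n}$ of order at least 1 are no larger. Hence $\mathbb P(D>D_0)$ is negligible in both models.

In the true model, suppose $J\le N^\delta$ and $D\le D_0$. Then the $d$ largest atoms lie in $\mathcal B$, and (2) gives
$$\sigma_j(\mathcal B)\le\sigma_j(\theta)\le\frac{\sigma_j(\mathcal B)}{1-N^\delta D_0}\qquad(j\le d).$$
Consequently, except with negligible probability, $\mathcal B$ is good and $W(\mathcal B)\le(1+\eta)W$. Since $\mathcal B$ has the same law in both models, the fallback in step 3 of the construction has negligible probability.

**Comparing the models.** In each model, generate the data by applying $Q_{\mathcal B}$ to the $t$-counts. By Lemma 8, this changes each joint law negligibly. After this change, the laws of $(\mathcal B,\text{counts},X)$ differ only through the law of the counts given $\mathcal B$.

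For good $\mathcal B$, we have $b/t\le\eta$ and $t/b\le CN^\delta$. We also have $\log(2\sqrt{1+u}-1)\ge u(1-u)$ on $[0,1]$, and $n\le\frac t{2\eta b}e^{2\eta nb/t}$. So, outside a negligible event, Lemma 6 bounds the conditional distance by
$$CN^{\alpha/2+3\delta}e^{-2(1-2\eta)nb/t}\le CN^{\alpha/2+3\delta}e^{-2(1-8\eta)\ell/w},\qquad w=W\vee w_0 .$$

If $\phi_{(1-9\eta)\ell}(w)<1$, then $e^{-2\eta\ell/w}\le N^{-\alpha\eta/2}$, and this factor absorbs $CN^{3\delta}$. Thus in either case the conditional distance is at most $\phi_{(1-9\eta)\ell}(w)$. Finally, any nonnegative increasing function $\phi$ satisfies
$$\mathbb E\phi(W\vee w_0)\le\mathbb E[\phi(W)\mid W\ge w_0]\le(1-\eta)^{-1}\mathbb E\phi(W).$$
This proves (16) for the joint law of $(\mathcal B,X)$.

**Recovering all the weights.** Given $\mathcal B$, the finite dust $x$ and the data $X$, draw counts $\gamma$ with probability proportional to $Q_{\mathcal B}(X\mid\gamma)\,\mathrm{poi}_x(\gamma)$. Then replace the dust by

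- independent $\mathrm{Gamma}(\gamma_i-\alpha,\text{rate }b+t)$ weights at the labels with $\gamma_i>0$, and
- an independent Poisson process with intensity $\rho_{b+t}$ and fresh labels.

Call the resulting measure $\widehat\Theta$. On the exceptional events, define it arbitrarily.

By the marking theorem, this replacement is the conditional law of $\rho_b$-dust given its counts. In the two modified models, the dust and $X$ are conditionally independent given $\mathcal B$ and the counts. Hence $(\widehat\Theta,X)$ and $(\Theta,X)$ arise by applying the same kernel to $(\mathcal B,\text{counts})$, and (16) bounds their distance too.

If two joint laws are within $\varepsilon$, their conditional laws given one coordinate are within $2\varepsilon$ on average. This completes the proof of Theorem 3 and of the upper bound in Theorem 1. ∎

## 7. The lower bound

We construct a statistic whose conditional mean is at most $K$ in every model with $K$ vertices, but is larger in the true model. For a $C^1$ function $g$ on $[0,\infty)$, write $\|g\|_*=\sup|g'|+\int_0^\infty|g'|$.

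**Lemma 9.** *For $n\ge1$ and $0<s\le1$, let $g(x)=1-e^{-sx}P_n(sx)^2$. Then $g\le1$, $g(0)=0$, $\|g\|_*\le Cn^3$, and*
$$\int g(tx)\,\nu_*(dx)=c\,m_n(st)^\alpha\qquad(t>0).\tag{17}$$
*Moreover, $g(x)=\mathbb E\,a(\mathrm{Poisson}(x))$ for a sequence $a$ with $a(0)=0$ and*
$$\|a\|_\infty\le\frac{Cn^3}s\left(\frac{2+s}{2-s}\right)^{2n}.\tag{18}$$

*Proof.* Put $f(y)=e^{-y/2}P_n(y)$. By (7), $f$ is a combination of $u_0,\dots,u_n$ whose coefficients have absolute sum at most $2m_n\le Cn$. So in both $L^2$ and $L^\infty$, the norm of $f$ is $O(n)$ and that of $f'$ is $O(n^2)$. Since $g(x)=1-f(sx)^2$, the bound on $\|g\|_*$ follows.

The polynomial $(1-P_n(y)^2)/y$ has degree $2n-1$, so the quadrature is exact for it. Writing $1-e^{-y}P_n^2=(1-e^{-y})+e^{-y}(1-P_n^2)$ gives
$$\int g(tx)\,\nu_*(dx)=c(st)^\alpha\left(1+\alpha\,\mathbb E\frac{1-P_n(Y)^2}Y\right)=c(st)^\alpha\left(1+\alpha\,\mathbb E\frac1{Y_n}\right).$$
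Now (8) gives (17).

Next expand $f(y)^2=\sum_{j\le2n}\beta_ju_j(2y)$. Orthogonality gives $|\beta_j|\le2\int f^2\le Cn^2$. Define $a_{jk}$ by $e^xu_j(2sx)=\sum_ka_{jk}x^k/k!$. By (5),
$$\sum_ja_{jk}z^j=\frac1{1-z}\left(1-s\frac{1+z}{1-z}\right)^k .$$
On the circle $|z|=r:=(2-s)/(2+s)$, the point $s(1+z)/(1-z)$ lies on the circle with diameter $[s^2/2,2]$. So the expression in parentheses has modulus at most 1. Cauchy's estimate gives $|a_{jk}|\le r^{-j}/(1-r)$ for every $k$.

Take $a(k)=1-\sum_{j\le2n}\beta_ja_{jk}$. This sequence satisfies (18), and $a(0)=g(0)=0$. ∎

A *competitor* is any model with random edge rates on at most $K$ vertices. A *$\zeta$-sample*, for $0<\zeta\le1$, is an array of conditionally independent $\mathrm{Poisson}(\zeta Np_e)$ edge counts.

**Lemma 10.** *Assume $\ell\le N^{2\delta}$. Let $a(0)=0$, $|a|\le A$ and $g(x)=\mathbb E\,a(\mathrm{Poisson}(x))$. In a $\zeta$-sample, put $F=\sum_ia(\deg i)$, and let $\bar F$ be its conditional mean given the rates. Put $R=AN^{\alpha/2+2\delta}$.*

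*(i) Under any competitor, and under the true model on $\{J\le N^\delta\}$, the conditional probability of $|F-\bar F|>R$ is negligible. The conditional variance of $F$ is at most $R^2$ for large $N$.*

*(ii) Under the true model on $\{J\le N^\delta\}$,*
$$\left|\bar F-\int g(\zeta NWx)\,\nu_*(dx)\right|\le C\|g\|_*N^{2\alpha/3+2\delta}.$$

*Proof.* Condition on the rates. The degree of $i$ is Poisson, say with mean $\mu_i$, so $\bar F=\sum_ig(\mu_i)$.

In the true model, put $t=\zeta NW$, and let $\theta_{-i}$ be the weights with $\theta_i$ removed. Then $\mu_i=t\theta_i\,\sigma_{d-1}(\theta_{-i})/\sigma_{d-1}(\theta)$. By (2),
$$0\le t\theta_i-\mu_i\le Jt\theta_i^2.\tag{19}$$

(i) In both models, $\sum_i\min(1,\mu_i)\le v:=N^{\alpha+3\delta}$ for large $N$. For the true model this follows from (4). For a competitor it follows from $K\le CN^{\alpha+2\delta}$. Hence $\sum_i\operatorname{Var}a(\deg i)\le A^2v$.

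Finner's inequality [17] concerns nonnegative functions $f_i$ of independent variables, where each variable is used by at most $d$ of the functions. It states that $\mathbb E\prod_if_i\le\prod_i(\mathbb Ef_i^d)^{1/d}$. Each edge count affects $d$ degrees. Combining this inequality with $e^y\le1+y+y^2$ for $|y|\le1$ gives
$$\mathbb Ee^{u(F-\bar F)}\le e^{du^2A^2v}\qquad\text{for }|u|\le\frac1{2dA}.$$
For infinitely many vertices, apply this to finite partial sums and use Fatou's lemma. The variance is therefore at most $2dA^2v\le R^2$. Taking $u=\pm R/(2dA^2v)$ bounds the tail probability by $2e^{-N^\delta/(4d)}$.

(ii) By (19) and (4),
$$\sum_i|g(\mu_i)-g(t\theta_i)|\le\|g\|_*\sum_i\min(1,\sqrt{Jt}\,\theta_i)\le C\|g\|_*N^{\alpha/2+2\delta}.$$
Integration by parts and (3) give
$$\left|\sum_ig(t\theta_i)-\int g(tx)\,\nu_*(dx)\right|\le J\int_0^\infty|g'(y)|\left(1+(t/y)^{2\alpha/3}\right)dy .$$
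Splitting the last integral at $y=1$ bounds the right side by $C\|g\|_*N^{2\alpha/3+2\delta}$. ∎

**Proposition 11.** *Uniformly over $w\ge w_0$ and $K\ge d$, the total variation error $\mathcal E$ of every competitor satisfies*
$$\mathcal E\ge\mathbb P(W\ge w)\,\phi_{(1+11\eta)\ell}(w)-\mathrm{negl}.$$

*Proof.* If $w>N^\delta$ or $\ell/w>N^\delta$, the product on the right is negligible. So assume neither holds. In particular, $\ell\le N^{2\delta}$.

*Step 1: Poissonization.* Using only $X$ and independent randomness, we can produce a $(1-\eta)$-sample with negligible error under both models.

- In (P), thin the edges.
- In (C), keep the first $\mathrm{Poisson}((1-\eta)N)$ rounds. This fails only if more than $N$ rounds are requested.
- In (B), draw independent $M_e\sim\mathrm{Poisson}((1-\eta)N)$, and count edge $e$ in its first $M_e\wedge N$ rounds. With $M_e$ rounds, the counts would be exactly independent Poisson variables. The error is at most $\mathbb E(M_e-N)_+\cdot\mathbb E\sum_ep_e$. The first factor is exponentially small. The second is a finite constant in the true model and is at most $K^d$ for a competitor.

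By thinning, split this sample into a *pilot* $\eta$-sample and a *main* $(1-2\eta)$-sample. They are independent given the rates.

*Step 2: the pilot.* Let $\chi$ be the indicator that the pilot contains at least $c(\eta(1-\eta)Nw)^\alpha$ distinct vertices. Apply Lemma 10 with $a(k)=\mathbf 1\{k\ge1\}$ and $g(x)=1-e^{-x}$. In the true model on $\{J\le N^\delta\}$, it gives
$$\mathbb E[\chi\mid\theta]\ge1-\mathrm{negl}\ \text{ if }W\ge w,\qquad\mathbb E[\chi\mid\theta]\le\mathrm{negl}\ \text{ if }W\le(1-2\eta)w.\tag{20}$$

*Step 3: the main statistic.* In Lemma 9, take $s=\eta$ and $n=\lceil(1+8\eta)\ell/(\eta w)\rceil$, so that $n\le CN^\delta$. Let $F$ be the corresponding statistic of the main sample. Since $\log\frac{2+s}{2-s}\le s(1+s)$, inequality (18) allows us to take
$$R=CN^{\alpha/2+5\delta}e^{2(1+10\eta)\ell/w}\tag{21}$$
in Lemma 10.

Under a competitor, $\bar F\le K$, because $g\le1$.

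In the true model, suppose $J\le N^\delta$ and $W\ge(1-2\eta)w$. Then (6), (17) and Lemma 10 give
$$\bar F\ge c\,\Gamma(1-\alpha)\big(n\eta(1-2\eta)^2Nw\big)^\alpha-CN^{2\alpha/3+5\delta}.$$
The first term is at least $(1+\eta)^\alpha K$ and also at least $c_1N^\alpha$. The second term is $o(N^\alpha)$. Therefore
$$\bar F\ge K+\Delta,\qquad\Delta=c_1N^\alpha .$$

*Step 4: testing.* If $\Delta>2R$, consider the event $\{\chi=1,\ F>K+R\}$. It has negligible probability under the competitor. Under the true model its probability is at least $\mathbb P(W\ge w)-\mathrm{negl}$.

If $\Delta\le2R$, let $F^\circ$ be $(F-K)/(3R)$ clipped to $[-1,1]$. For $y\in\{0,\Delta\}$, clipping changes $(F-\bar F+y)/(3R)$ only when $|F-\bar F|>R$. By Lemma 10(i) and Cauchy–Schwarz, it changes the conditional mean negligibly. Since clipping is monotone, we obtain:

- under the competitor, the conditional mean of $F^\circ$ is at most $\mathrm{negl}$;
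- in the true model, when $J\le N^\delta$ and $W\ge(1-2\eta)w$, it is at least $\Delta/(3R)-\mathrm{negl}$.

Now use (20) and the conditional independence of $\chi$ and $F^\circ$. The mean of $\chi F^\circ$ is at most $\mathrm{negl}$ under the competitor. Under the true model it is at least $\mathbb P(W\ge w)\Delta/(3R)-\mathrm{negl}$. The two means differ by at most $2\mathcal E+\mathrm{negl}$.

In both cases,
$$\mathcal E\ge\mathbb P(W\ge w)\min\{1,\Delta/(6R)\}-\mathrm{negl}.$$
By (21), $\Delta/(6R)\ge c_1N^{\alpha/2-5\delta}e^{-2(1+10\eta)\ell/w}$. If $\Delta/(6R)<1$, this forces $2\ell/w\ge(\alpha/4)\log N$ for large $N$. In that case $e^{-2\eta\ell/w}\le N^{-\alpha\eta/4}\le c_1N^{-5\delta}$. Thus the minimum is always at least $\phi_{(1+11\eta)\ell}(w)$. ∎

**Completion of the proof of Theorem 1.** Put $\ell'=(1+11\eta)\ell$ and $\Phi=\phi_{\ell'}(W)$. For $0<u\le1$, the event $\{\Phi\ge u\}$ equals $\{W\ge w\}$, where $w$ is the least solution of $\phi_{\ell'}(w)=u$. Apply Proposition 11 at $w\vee w_0$. Since $\mathbb P(W\ge w_0)\ge1-\eta$, we obtain
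$$u\,\mathbb P(\Phi\ge u)\le\mathcal M:=\frac{\mathcal E+\mathrm{negl}}{1-\eta}\qquad(0<u\le1).$$
Integrating this tail bound gives $\mathbb E\Phi^{1+\eta}\le(1+1/\eta)\mathcal M$. Directly from the definition of $\phi$,
$$\phi_{(1+\eta)\ell'}(W)\le\mathbf 1\{\Phi=1\}+N^{-\alpha\eta/2}\Phi^{1+\eta}.$$
Hence $\mathbb E\phi_{(1+\eta)\ell'}(W)\le(1+CN^{-\alpha\eta/2})\mathcal M$. Since $\eta$ is arbitrary, this is the lower bound in (1). ∎

## 8. Proofs of the consequences

**Proof of Corollary 2.**

(a) The integrand defining $\Psi_N(K)$ is the minimum of 1 and
$$N^{\frac\alpha2\left(1-(x/S)^{1/\alpha}+o(1)\right)}.$$
It converges to $\mathbf 1\{S>x\}$ when $S\ne x$. Apply dominated convergence with $(1\pm\eta)K$ in (1), and let $\eta\downarrow0$.

(b) For every $w$, we have $\Psi_N(K)\le\mathbb P(W>w)+\phi_\ell(w)$. By Lemma 5, the first term is at most $\varepsilon/8$ when $w=C\log^q(2/\varepsilon)$, for a suitable constant $q$. The proof of that lemma allows $q=d-1$ in (P) and (B). The second term is at most $\varepsilon/8$ when $\ell\ge Cw\log(N/\varepsilon)$. Now (1) gives the claim with $p=\alpha(q+1)$.

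(c) Here $W=1$, and $\phi_\ell(1)=\varepsilon$ exactly when $\ell=\frac14\log(N^\alpha/\varepsilon^2)$. Apply (1) at fixed multiples of this value on either side, and let the multiples tend to 1.

(d) Here $W=1/T$, where $T=\sum_i\theta_i$. Thus
$$\mathbb Ee^{-2\ell T}\le\Psi_N(K)\le N^{\alpha/2}\,\mathbb Ee^{-2\ell T}.$$
With $\lambda=\xi^{1/\alpha}$, representation (II) gives
$$\mathbb Ee^{-uT}=\frac1{\Gamma(1+\vartheta/\alpha)}\int_0^\infty\xi^{\vartheta/\alpha}(1+u/\lambda)^{\alpha-1}e^{-(u+\lambda)^\alpha}\,d\xi .$$
Its logarithm is asymptotic to $-u^\alpha$ as $u\to\infty$. For the lower estimate, restrict the integral to $1\le\xi\le2$. For the upper estimate, use $(u+\lambda)^\alpha\ge\max(u^\alpha,\xi)$.

Finally, $(2\ell)^\alpha=2^\alpha K/(\Gamma(1-\alpha)N^\alpha)$. By assumption, this is much larger than $\log N$ and is $N^{o(1)}$. Apply (1) and let $\eta\downarrow0$. ∎

**Proof of Proposition 4.** Let $q_0(\theta)>0$ be the conditional probability that the first round is empty. Deleting atoms increases this probability by at least $q_0(\theta)$ times the total rate of the deleted edges.

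Each deleted atom is the first coordinate of an edge whose other coordinates are among the $d$ largest atoms. So the total deleted rate is at least $\theta_{(d)}^{d-1}\sum_{j>K}\theta_{(j)}$. The error is therefore at least
$$\mathbb E\Big[q_0(\theta)\,\theta_{(d)}^{d-1}\sum_{j>K}\theta_{(j)}\Big]>0 .$$
By (3), $K^{(1-\alpha)/\alpha}\sum_{j>K}\theta_{(j)}$ converges almost surely to a positive constant. Fatou's lemma completes the proof. ∎

## References

1. X. Li and T. Campbell. Truncated simulation and inference in edge-exchangeable networks. arXiv:2005.08136.
2. T. Campbell, J. H. Huggins, J. P. How and T. Broderick. Truncated random measures. *Bernoulli* 25 (2019), 1256–1288.
3. H. Ishwaran and L. F. James. Gibbs sampling methods for stick-breaking priors. *J. Amer. Statist. Assoc.* 96 (2001), 161–173.
4. J. Lee, X. Miscouridou and F. Caron. A unified construction for series representations and finite approximations of completely random measures. arXiv:1905.10733.
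5. J. Arbel, P. De Blasi and I. Prünster. Stochastic approximations to the Pitman–Yor process. *Bayesian Anal.* 14 (2019), 1201–1219.
6. J. Lee, L. F. James and S. Choi. Finite-dimensional BFRY priors and variational Bayesian inference for power law models. *NeurIPS* (2016).
7. T. D. Nguyen, J. Huggins, L. Masoero, L. Mackey and T. Broderick. Independent finite approximations for Bayesian nonparametric inference. arXiv:2009.10780.
8. R. H. Mena, C. Merkatas, T. Nicoleris and C. E. Rodríguez. Species sampling priors through exact augmentation. arXiv:2611.13323.
9. A. Kohatsu-Higa, S. Ortiz-Latorre and P. Tankov. Optimal simulation schemes for Lévy driven stochastic differential equations. arXiv:1204.4877.
10. B. Harris. Determining bounds on integrals with applications to cataloging problems. *Ann. Math. Statist.* 30 (1959), 521–548.
11. G. Valiant and P. Valiant. Estimating the unseen: an $n/\log n$-sample estimator for entropy and support size, shown optimal via new CLTs. *STOC* (2011).
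12. Y. Wu and P. Yang. Chebyshev polynomials, moment matching, and optimal estimation of the unseen. arXiv:1504.01227.
13. Y. Polyanskiy and Y. Wu. Dualizing Le Cam's method for functional estimation, with applications to estimating the unseens. arXiv:1902.05616.
14. A. D. Scott and A. D. Sokal. The repulsive lattice gas, the independent-set polynomial, and the Lovász local lemma. *J. Stat. Phys.* 118 (2005), 1151–1261.
15. J. Pitman and M. Yor. The two-parameter Poisson–Dirichlet distribution derived from a stable subordinator. *Ann. Probab.* 25 (1997), 855–900.
16. G. Szegő. *Orthogonal Polynomials*, 4th ed. American Mathematical Society, 1975.
17. H. Finner. A generalization of Hölder's inequality and some probability inequalities. *Ann. Probab.* 20 (1992), 1893–1901.
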